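\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pe}{\partial_e}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\intr}{int}

\title{The maximal flow from a compact set to infinity in first passage percolation on $\sZ^d$ without moment assumption}
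\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} We give i.i.d.\ capacities with distribution $G$ on $[0,+\infty]$ to the edges of $\sZ^d$, $d\geq2$, and we study the maximal flow $\phi_n$ from $nA$ to infinity. For convex $A$ and for $G$ with an exponential moment, Garet and Dembin showed that $\phi_n/n^{d-1}$ converges, with deviations of probability at most $C\exp(-cn^{d-1})$. We prove this estimate for all Lipschitz sets and without any moment assumption: when the edges of positive capacity are supercritical, it holds if and only if the edges of infinite capacity are subcritical. We then compute the speed of the upper large deviations from the tail of $G$. It is of volume order exactly when $G$ has an exponential moment. For a tail $\exp(-x^\alpha)$, it has a transition at $\alpha=(d-2)/(d-1)$. Between this value and $1$, and for convex $A$, we obtain the rate function, which is given by a branched transport problem.

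\section{Introduction}

The environment of first passage percolation, which goes back to Hammersley and Welsh \cite{HW}, can be read as a network of pipes, the variable attached to an edge being its capacity. Maximal flows in this network were first considered by Grimmett and Kesten \cite{GK} in the plane and by Kesten \cite{KestenFlows} in dimension $3$. The maximal flow per unit area through a large flat cylinder normal to $v$ converges to the flow constant $\nu(v)$. Rossignol and Th\'eret \cite{RT18} proved this for every distribution $G$ on $[0,+\infty]$ such that $G(\{+\infty\})<p_c$, where $p_c$ is the critical parameter of bond percolation on $\sZ^d$.

We are concerned with the maximal flow $\phi_n$ from $nA$ to infinity, where $A$ is a compact subset of $\sR^d$. Suppose that $A$ is convex, that $G(\{0\})<1-p_c$ and that $G$ has an exponential moment. Garet \cite{Garet} for $d=2$ and Dembin \cite{Dembin} for $d\geq3$ proved that $\phi_n/n^{d-1}$ converges to the integral of $\nu$ over $\partial A$, and that its deviations have probability at most $C\exp(-cn^{d-1})$. More is known about the flow through a bounded domain. Under the same moment assumption, Cerf and Th\'eret \cite{CTlow,CTup} showed that its lower deviations are of surface order and its upper deviations of volume order. For bounded capacities, Dembin and Th\'eret \cite{DTstreams,DTcutsets} obtained large deviation principles on both sides. Th\'eret \cite{Theret} observed that the upper deviations of a pinned flow in a cylinder depend on the tail of $G$. All these estimates on upper deviations require at least an exponential moment.

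The aim of this paper is to remove this assumption and to describe what replaces the volume order. The surface energy of a set $E$ of finite perimeter is
$$\cI(E)=\int_{\partial^*E}\nu(n_E(x))\,d\cH^{d-1}(x)\,.$$
For two compact sets $P$ and $P'$, we put
$$\Phi(P,P')=\inf\big\{\,\cI(E):\ E\text{ bounded},\ P\subset\intr E,\ P'\cap\overline E=\emptyset\,\big\}\,,$$
with $\inf\emptyset=+\infty$, and $\Phi(P)=\Phi(P,\emptyset)$. We call \emph{Lipschitz body} the closure of a non-empty bounded open set with Lipschitz boundary. The limit will be $\phi_A=\Phi(A)$. A compact convex set with non-empty interior is a Lipschitz body, and for such a set $\phi_A=\cI(A)$ by Proposition 1.5 in \cite{Dembin}.

\begin{thm}\label{main}
Let $d\geq2$, let $A$ be a Lipschitz body and let $G$ be a probability measure on $[0,+\infty]$ such that $G(\{0\})<1-p_c$.
\begin{enumerate}
\item[(i)] If $G(\{+\infty\})<p_c$, then for each $\ep>0$ there are $C,c>0$ such that, for all $n\geq1$,
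$$\Prb\left(\left|\frac{\phi_n}{n^{d-1}}-\phi_A\right|\geq\ep\right)\leq C\exp(-cn^{d-1})\,.$$
In particular, $\phi_n/n^{d-1}$ converges almost surely to $\phi_A$.
\item[(ii)] If $G(\{+\infty\})\geq p_c$, then for each $\lambda>0$ there is $c>0$ such that $\Prb(\phi_n\geq\lambda n^{d-1})\geq c\,n^{-(d-1)^2}$ for $n$ large. Hence the estimate in (i) fails, whatever the finite constant $\phi_A$.
\end{enumerate}
\end{thm}

We deduce (i) from two more precise results, one for each tail. In the remaining statements we assume that $G(\{0\})<1-p_c$ and $G(\{+\infty\})<p_c$. We set
$$\Lambda(x)=-\log G([x,+\infty])\,.$$
A \emph{gauge} is a concave non-decreasing function $\psi$ on $[0,+\infty[$ with $\psi(0)=0<\psi(1)$. We denote by $\psi(+\infty)$ its limit and by $\psi'$ its right derivative, and we define
$$s_n(\psi)=n^{d-1}\left(1+\int_1^n\psi'(r^{d-1})\,dr\right).$$

\begin{thm}[Upper large deviations]\label{ULD}
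Let $A$ be a Lipschitz body, $\lambda>\phi_A$, $\psi$ a gauge and $p_n=\Prb(\phi_n\geq\lambda n^{d-1})$.
\begin{enumerate}
\item[(i)] If $\int e^{\psi}\,dG<\infty$, there are $C,c>0$ such that $p_n\leq C\exp(-c\,s_n(\psi))$ for all $n\geq1$.
\item[(ii)] If $\Lambda/\psi$ is bounded on $[1,+\infty[$, there is $C$ such that $p_n\geq\exp(-C\,s_n(\psi))$ for $n$ large.
\item[(iii)] We have $\limsup n^{-d}\log p_n<0$ if and only if $G$ has an exponential moment. If $G$ has unbounded support, then $\liminf n^{-d}\log p_n>-\infty$.
\end{enumerate}
\end{thm}

Part (i) applies to every $G$ with $\psi(x)=\min(x,1)$, which gives the speed $n^{d-1}$. If $\Lambda$ is comparable to a gauge $\psi$ at infinity, then $-\log p_n$ is exactly of order $s_n(\psi)$. Together with (iii), this determines the order of $-\log p_n$ as soon as $G$ has unbounded support and $\Lambda(x)/x$ is eventually monotone. Here are the main examples, where $\alpha_c=(d-2)/(d-1)$.
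\begin{center}
\begin{tabular}{l|l}
tail of $G$ & order of $-\log p_n$\\ \hline
$G(\{+\infty\})>0$ & $n^{d-1}$\\
$\Lambda(x)\asymp\log x$ & $n^{d-1}$ if $d\geq3$, \ $n\log n$ if $d=2$\\
$\Lambda(x)\asymp x^\alpha$, $0<\alpha<\alpha_c$ & $n^{d-1}$\\
$\Lambda(x)\asymp x^{\alpha_c}$, $d\geq3$ & $n^{d-1}\log n$\\
$\Lambda(x)\asymp x^\alpha$, $\alpha_c<\alpha<1$ & $n^{1+\alpha(d-1)}$\\
$\Lambda(x)\asymp x^\alpha$, $\alpha\geq1$ & $n^d$
\end{tabular}
\end{center}

The formula for $s_n(\psi)$ has a simple origin. A typical medium can absorb an extra flow of order $n^{d-1}$ only along a surface of area of order $n^{d-1}$. We can supply such a surface with a tree that has, at each dyadic scale $r\leq n$, about $(n/r)^{d-1}$ branches of length $r$ and capacity $r^{d-1}$. This gives (ii). The exponent $\alpha_c=1-1/(d-1)$ is the usual threshold for the irrigation of a $(d-1)$-dimensional measure in branched transport \cite{Xia,BCM}. The main work is to show that nothing is cheaper than this tree. We gather the atypical part of the environment in a single greedy lattice animal, an object introduced in \cite{CGGK}. We then prove that if this animal is too small at even one scale, a cutset of typical capacity exists.

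\begin{thm}[Lower large deviations]\label{LLD}
Let $A$ be a Lipschitz body. For each $\lambda<\phi_A$, there are $C,c>0$ such that $\Prb(\phi_n\leq\lambda n^{d-1})\leq C\exp(-cn^{d-1})$ for all $n\geq1$.
\end{thm}

This is the easier side. After truncating the capacities, we use the submodularity of cuts and the size estimate of Zhang \cite{Zhang} and Dembin \cite{Dembin} to reduce the problem to the theorem of Cerf and Th\'eret \cite{CTlow}. The speed is optimal, as we recall at the end of section \ref{sLLD}.

Our last result gives the exact constant when $\alpha_c<\alpha<1$. Let $\beta=1+\alpha(d-1)$, so that $d-1<\beta<d$. A \emph{network} $\cN$ consists of finitely many disjoint closed cubes $Q_i$, with centers $x_i$ and side lengths $r_i$, and of numbers $\theta_{ij}=\theta_{ji}\geq0$. We think of $Q_i$ as a reservoir and of $\theta_{ij}$ as the capacity of a pipe between two reservoirs. We set
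$$\cost(\cN)=\sum_{i<j}\theta_{ij}^\alpha\,\|x_i-x_j\|_1\,,\qquad\size(\cN)=\sum_ir_i^\beta\,.$$
For a set $I$ of indices, let $Q_I=\bigcup_{i\in I}Q_i$. The flow from a compact set $P$ to infinity, in the homogenized medium equipped with $\cN$, is
$$\Phi_\cN(P)=\min_I\Big\{\,\Phi(P\cup Q_I,Q_{I^c})+\sum_{i\in I,\,j\notin I}\theta_{ij}\,\Big\}\,.$$
Finally, we define the monotone limit
$$J(\lambda)=\lim_{\delta\downarrow0}\ \inf\big\{\,\cost(\cN):\ \size(\cN)\leq\delta,\ \Phi_\cN(A)\geq\lambda-\delta\,\big\}\,.$$

\begin{thm}[Rate function]\label{rate}
Let $A$ be a compact convex set with non-empty interior. Suppose that $\Lambda(x)\sim x^\alpha$ as $x\to\infty$, with $\alpha_c<\alpha<1$. For every $\lambda>\phi_A$, we have $0<J(\lambda)<\infty$ and
$$\lim_{n\to\infty}\frac{1}{n^{1+\alpha(d-1)}}\log\Prb(\phi_n\geq\lambda n^{d-1})=-J(\lambda)\,.$$
\end{thm}

The cost of a network is Gilbert's energy \cite{Gilbert} for the $\ell^1$ length, and $J$ is defined by relaxation, as in Xia's work \cite{Xia}. For passage times with stretched exponential tails, a variational formula for the upper tail was found by Cosco and Nakajima \cite{CN}. There the deviation is produced near the two endpoints, whereas here it is produced by a macroscopic network.

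Some questions remain open. We do not obtain a rate function outside the range of Theorem \ref{rate}. For tails so irregular that $\Lambda$ is comparable to no gauge, the two bounds of Theorem \ref{ULD} need not match. When $G(\{+\infty\})=p_c$, we do not decide whether a law of large numbers survives.

In section \ref{sModel}, we present the model. Sections \ref{sNot} and \ref{sBack} contain the notations and the earlier results that we use. We prove Theorem \ref{ULD} (i) in section \ref{sULD} and Theorem \ref{LLD} in section \ref{sLLD}; together they give Theorem \ref{main} (i). Section \ref{sOpt} contains the rest of Theorems \ref{main} and \ref{ULD}, and section \ref{sRate} the proof of Theorem \ref{rate}.

\section{The model}\label{sModel}

\subsection{The environment}
Let $d\geq2$. The nearest neighbour edges $e$ of $\sZ^d$ carry i.i.d.\ capacities $t(e)$ with law $G$ on $[0,+\infty]$. Except in section \ref{sCrit}, we work under the following assumption.

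\medskip
\noindent\textbf{Hypothesis.} $G(\{0\})<1-p_c$ and $G(\{+\infty\})<p_c$.

\subsection{Maximal flow and cutsets}
For $S\subset\sZ^d$, let $\pe S$ be the set of the edges having exactly one endpoint in $S$. If $g$ is a function on the edges and $E$ is a set of edges or a path, we write $g(E)=\sum_{e\in E}g(e)$. The capacity of $E$ is $V(E)=t(E)$, and its truncated capacity is $V_K(E)=\sum_{e\in E}\min(t(e),K)$. Throughout the paper,
$$N=n^{d-1}\,,\qquad X_n=nX\cap\sZ^d\quad\text{for }X\subset\sR^d\,.$$
By the max-flow min-cut theorem (see \cite{Garet} for infinite graphs), the maximal flow from $nA$ to infinity is
$$\phi_n=\inf\big\{\,V(\pe S):\ S\text{ finite},\ A_n\subset S\,\big\}\,,$$
and we take this as its definition. We shall bound it with the classical duality between cuts and metrics. We use the convention $0\cdot\infty=0$.

\begin{lem}\label{dual}
Let $w\geq0$ be a finitely supported function on the edges. If $w(\gamma)\geq1$ for every infinite self-avoiding path $\gamma$ starting in $A_n$, then $\phi_n\leq\sum_et(e)w(e)$.
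\end{lem}
\begin{proof}
For $0\leq s<1$, let $S_s$ be the set of the vertices joined to $A_n$ by a path $\gamma$ with $w(\gamma)\leq s$. A path that leaves a large cube containing the support of $w$ can be continued to infinity at no cost, so $S_s$ is finite. An edge $e$ belongs to $\pe S_s$ for a set of values of $s$ of measure at most $w(e)$. Hence $\phi_n\leq\int_0^1V(\pe S_s)\,ds\leq\sum_et(e)w(e)$.
\end{proof}

\section{Some notations and useful results}\label{sNot}

Distances are taken in the $\ell^\infty$ norm, and cubes have their sides parallel to the axes. For a cube $Q$, we denote by $Q^{(s)}$ the concentric cube that is $s$ times larger. The symbol $|\cdot|$ stands for the Euclidean norm, the cardinality or the Lebesgue measure. The perimeter of $E$ is $\cP(E)$, and its perimeter in an open set $O$ is $\cP(E,O)$. The constants $C$ and $c$ may change from line to line and never depend on $n$.

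The homogeneous extension of $\nu$ to $\sR^d$ is a norm (see section \ref{sBack}). By Jensen's inequality, if $\varrho$ is a smooth compactly supported probability density, then
\begin{equation}\label{jensen}
\int\nu\big(\nabla(\ind_E*\varrho)\big)\leq\cI(E)\,.
\end{equation}

\begin{lem}\label{approx}
(i) For every compact set $A$ and $\ep>0$, there is a smooth compactly supported function $u$, equal to $1$ on $A$, such that $\int\nu(\nabla u)\leq\Phi(A)+\ep$.

(ii) If $A$ is a Lipschitz body, then $\Phi(A)=\sup\{\Phi(P):P\subset\intr A,\ P\text{ compact}\}$.
\end{lem}
\begin{proof}
For (i), we mollify the indicator function of an almost optimal set and we use \eqref{jensen}. For (ii), a partition of unity subordinate to the Lipschitz charts gives a smooth compactly supported vector field $X$ that points uniformly into $A$ along $\partial A$. For small $s>0$, the map $T_s(x)=x+sX(x)$ is a diffeomorphism and $T_s(A)\subset\intr A$. If $T_s(A)\subset\intr E$, then $A\subset\intr T_s^{-1}(E)$ and $\cI(T_s^{-1}(E))\leq(1+Cs)\cI(E)$. Thus $\Phi(A)\leq(1+Cs)\Phi(T_s(A))$.
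\end{proof}

\section{Background on maximal flow}\label{sBack}

Let $H$ be a hypersquare of side $1$, centered at $0$ and normal to a unit vector $v$. Let $\cyl(pH,h)=\{x+sv:x\in pH,\ |s|\leq h\}$. Its top (respectively bottom) is the set of its vertices that are joined to an outside vertex by an edge meeting $pH+hv$ (respectively $pH-hv$). Let $\phi(pH,h)$ be the minimal capacity of a set of edges that separates the top from the bottom in the cylinder.

\begin{thm}[Rossignol and Th\'eret, Theorem 2.4 in \cite{RT18}]\label{RT}
Almost surely, $\phi(pH,\sqrt p)/p^{d-1}$ converges to $\nu(v)\in\,]0,+\infty[$ as $p\to\infty$. Here $\nu$ is the increasing limit, as $K\to\infty$, of the flow constants $\nu_K$ of the capacities $\min(t(e),K)$.
\end{thm}

Each $\nu_K$ extends to a norm \cite{RT10}, hence so does $\nu$. By Dini's theorem, the convergence is uniform on the sphere. Therefore, if $\Phi_K$ is defined like $\Phi$ with $\nu_K$ in place of $\nu$, then for every $\ep>0$,
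\begin{equation}\label{dini}
\Phi_K\geq(1-\ep)\Phi\qquad\text{for $K$ large enough.}
\end{equation}

We fix $K_0>0$ such that $G(]K_0,+\infty])<p_c$, and we say that an edge is \emph{thin} if $t(e)\leq K_0$. The next result is Proposition 5.8 in \cite{KestenAspects}, applied to the passage times $\ind_{\{e\text{ thin}\}}$ and combined with the sharpness of the phase transition.

\begin{thm}[Kesten]\label{Kes}
There is $\rho>0$ such that, with probability at least $1-Ce^{-cL}$, every self-avoiding path from $0$ with at least $L$ edges contains at least $\rho L$ thin edges.
\end{thm}

We need the last two results only for truncated capacities, and we state them in this case. Let $\Omega$ be a bounded connected open set whose boundary is smooth and is the disjoint union of two non-empty closed sets $\Gamma^1$ and $\Gamma^2$. Let $\phi_\Omega$ be the infimum, over the sets $F\subset\Omega$ of finite perimeter, of the integral of $\nu_K$ over the surface
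$$(\partial^*F\cap\Omega)\cup(\partial^*F\cap\Gamma^2)\cup(\partial^*(\Omega\setminus F)\cap\Gamma^1)\,.$$

\begin{thm}[Cerf and Th\'eret, Theorem 1 in \cite{CTlow}]\label{CT}
Let $\lambda<\phi_\Omega$. With probability at least $1-Ce^{-cN}$, the following holds. If $S$ contains all the vertices within distance $1$ of $n\Gamma^1$ and none within distance $1$ of $n\Gamma^2$, then the edges of $\pe S$ within distance $1$ of $n\Omega$ have truncated capacity larger than $\lambda N$.
\end{thm}

\begin{thm}[Dembin, Theorem 1.2 in \cite{Dembin}, after Zhang \cite{Zhang}]\label{DZ}
Let $Q$ be a closed cube centered at $0$. There is $b$ such that, with probability at least $1-Ce^{-cN}$, the infimum of $V_K(\pe S)$ over the finite sets $S\supset Q_n$ is attained by a set $S^*$ with $|\pe S^*|\leq bN$.
\end{thm}

\section{Upper large deviations}\label{sULD}

In this section we prove Theorem \ref{ULD} (i). The set $A$ may be any compact set.

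\subsection{Good boxes}
For an integer $L$, the \emph{boxes} are the sets $B_i=Li+\{0,\dots,L-1\}^d$, $i\in\sZ^d$. The distance between $B_i$ and $B_j$ is $\|i-j\|_\infty$. An \emph{animal} is a finite set of boxes that is connected when boxes at distance $1$ are declared adjacent. A \emph{step} is a self-avoiding path stopped when it first reaches distance $L$ from its starting point.

The following lemma averages the minimal cutsets of small cylinders over all their positions. In this way we never have to glue cutsets, which would require a control of the capacities along the seams.

\begin{lem}\label{cell}
Let $R\geq1$, $\ep>0$, and let $\xi$ be a continuous vector field vanishing outside $[-R,R]^d$. There are $c_1>0$ and an integer $k_0$ with the following property. For every $\eta>0$, we can choose $L$ and declare each box good or bad so that:
\begin{enumerate}
\item[(a)] the state of $B_i$ is a translation covariant function of the capacities within distance $k_0L$ of $B_i$, and $\Prb(B_i\text{ is bad})\leq\eta$;
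\item[(b)] every step starting in a good box contains a thin edge;
\item[(c)] for $n$ larger than a deterministic constant, there is a finitely supported random function $w_0\geq0$ such that $\sum_et(e)w_0(e)\leq(\int\nu(\xi)+\ep)N$ and
$$w_0(\gamma)\geq\frac{\xi(x/n)\cdot(y-x)+c_1L}{n}$$
for every step $\gamma$ from $x$ to $y$ such that $x$ belongs to a good box and to $[-2Rn,2Rn]^d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=\sup|\xi|$. We choose $\ep_2>0$, then $\ep_1\in\,]0,1[$, such that
$$\ep_2K_0\,d\,(7R)^d\leq\frac\ep3\,,\qquad2\ep_1\int|\xi|\leq\frac\ep3\,,\qquad a(\sqrt d+2)\ep_1\leq\frac{\rho\ep_2}{3}\,,$$
and we set $c_1=\rho\ep_2/2$. With a fine partition of unity on the sphere, we find finitely many unit vectors $v_l$ and continuous functions $a_l\geq0$ such that
$$\sum_la_l=|\xi|\,,\qquad\Big|\xi-\sum_la_lv_l\Big|\leq\ep_1|\xi|\,,\qquad\sum_la_l\,\nu(v_l)\leq\nu(\xi)+\ep_1|\xi|\,.$$
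Let $q>4\sqrt d$ be an integer such that $(1-4\sqrt d/q)^{d-1}\geq1-\ep_1/(2\sqrt d)$. We set $p=qL$ and $h=\sqrt p$. Let $H_l$ be a hypersquare of side $1$ centered at $0$ and normal to $v_l$. For $z\in\sZ^d$, let $E_{z,l}$ be a cutset of minimal capacity between the top and the bottom of $z+\cyl(pH_l,h)$. We call the pair $(z,l)$ \emph{cheap} if $V(E_{z,l})\leq(\nu(v_l)+\ep_1)p^{d-1}$. A box is good if the two following conditions hold:
\begin{itemize}
\item[$\cdot$] among the pairs $(z,l)$ with $z$ within distance $dp$ of the box, at most $\ep_1Lp^{d-1}$ are not cheap;
\item[$\cdot$] every step starting in the box contains at least $\rho L$ thin edges.
\end{itemize}
As $L\to\infty$ with $q$ fixed, the first condition holds with probability tending to $1$, by Theorem \ref{RT} and Markov's inequality. So does the second, by Theorem \ref{Kes}. This gives (a) and (b) with $k_0=3dq$. We also take $L$ so large that $2h+\sqrt d\leq\ep_1L/2$.

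We define
$$w_0(e)=\frac{1}{np^{d-1}}\sum_{(z,l)\text{ cheap}}a_l(z/n)\ind_{\{e\in E_{z,l}\}}+\frac{\ep_2}{n}\,\ind_{\{e\text{ thin},\ e\subset[-3Rn,3Rn]^d\}}\,.$$
By convergence of Riemann sums, the first term contributes at most $(\int\nu(\xi)+2\ep_1\int|\xi|+o(1))N$ to $\sum_et(e)w_0(e)$. The second contributes at most $\ep N/3$.

Let $\gamma$ be a step as in (c). Let $Y_l$ be the set of the $z\in\sZ^d$ such that $v_l\cdot x+h<v_l\cdot z<v_l\cdot y-h$ and the projection of $z-x$ on $v_l^\perp$ lies in $(p-3\sqrt dL)H_l$. These points are within distance $dp$ of $x$. If $z\in Y_l$, then $\gamma$ crosses $z+\cyl(pH_l,h)$ from its bottom to its top without meeting its sides, so $\gamma$ contains an edge of $E_{z,l}$. A rectangular box with sides $b_1,\dots,b_d$ contains at least $\prod_j(b_j-\sqrt d)_+$ lattice points. Since $v_l\cdot(y-x)\leq\sqrt dL$, we get
$$|Y_l|\geq\big(v_l\cdot(y-x)-2h-\sqrt d\big)_+(p-4\sqrt dL)^{d-1}\geq\big(v_l\cdot(y-x)-\ep_1L\big)p^{d-1}\,.$$
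We use the uniform continuity of the functions $a_l$ and we remove the pairs that are not cheap. The first term of $w_0$ then gives $\gamma$ a weight at least
$$\frac1n\Big(\xi(x/n)\cdot(y-x)-a(\sqrt d+2)\ep_1L-o(1)\Big)\,.$$
The second term gives it a weight at least $\rho\ep_2L/n$, and (c) follows.
\end{proof}

\subsection{The greedy animal}
Let $\psi$ be a gauge with $\int e^\psi dG<\infty$ and let $\ep=(\lambda-\phi_A)/3$. Let $u$ be given by Lemma \ref{approx} (i), and let $C_1$ be its Lipschitz constant. We choose $R\geq1$ such that $A\subset[-R+1,R-1]^d$ and $u$ vanishes outside $[-R,R]^d$. Lemma \ref{cell}, applied to $\xi=-\nabla u$, provides $c_1$ and $k_0$.

The number of animals of size $j$ that contain $B_0$ is at most exponential in $j$. So there is $C_0=C_0(d)>0$ such that $\sum_\Gamma(2e^{-C_0})^{|\Gamma|}\leq1$, where the sum is over the animals containing $B_0$. We set
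$$\tau=\min\Big(\frac12,\frac{c_1}{c_1+2C_1}\Big)\,,\qquad M=\frac{20RC_0}{\tau}\,,\qquad k=(2k_0+2)^d\,,\qquad\eta=\frac12e^{-2kM}\,.$$
This value of $\eta$ fixes $L$ and the good boxes. Let $T_i$ be the largest capacity of an edge with an endpoint in $B_i$. As $e^{\psi(T_0)}$ is integrable, there is $\vartheta>0$ such that $\E[e^{2k\vartheta\psi(T_0)}]\leq2$. We define
$$Z_i=\big(M+\vartheta\psi(T_i)\big)\ind_{\{B_i\text{ bad}\}}\,.$$
The Cauchy--Schwarz inequality gives $\E[e^{kZ_0}]\leq1+e^{kM}\sqrt{2\eta}=2$. The variables $Z_i$ split into $k$ families of independent variables. By H\"older's inequality, $\E[\exp\sum_{i\in\Gamma}Z_i]\leq2^{|\Gamma|}$ for every animal $\Gamma$. Hence
\begin{equation}\label{tailW}
W=\sup_{\Gamma\ni B_0}\ \sum_{i\in\Gamma}(Z_i-C_0)\qquad\text{satisfies}\qquad\Prb(W>s)\leq e^{-s}\,.
\end{equation}
As $W$ is almost surely finite, some animal $\Gamma_*\ni B_0$ maximizes $\sum_{i\in\Gamma}(Z_i-2C_0)$. This maximum is at least $-2C_0$, so
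\begin{equation}\label{massZ}
\sum_{i\in\Gamma_*}Z_i=2\sum_{i\in\Gamma_*}(Z_i-C_0)-\sum_{i\in\Gamma_*}(Z_i-2C_0)\leq2W+2C_0\,.
\end{equation}
An animal $\cW$ at distance at most $\ell$ from $\Gamma_*$ can be attached to $\Gamma_*$ with at most $\ell$ additional boxes. The maximality of $\Gamma_*$ implies that
\begin{equation}\label{sparse}
\big|\{\text{bad boxes of }\cW\setminus\Gamma_*\}\big|\leq\frac{2C_0}{M}\big(|\cW|+\ell\big)\,.
\end{equation}

\subsection{A cutset at each scale}
Let $D$ be the set of the bad boxes of $\Gamma_*$. For $r\geq1$, we define
$$\Sigma(r)=\sum_{i\in D}\min(T_i,r^{d-1})\,.$$

\begin{prop}\label{scale}
There are deterministic constants $C$ and $n_0$ such that, almost surely, for all $n\geq n_0$ and all integers $1\leq r\leq n/L$,
$$\phi_n\leq(\phi_A+2\ep)N+C\,\frac{\Sigma(r)}{r}\,.$$
\end{prop}

\begin{proof}
We call a box $B_i$ of $D$ \emph{moderate} if $T_i\leq r^{d-1}$, and \emph{huge} otherwise. An \emph{obstacle} is a bad box that is not moderate; it is either huge or outside $\Gamma_*$. A box is \emph{crowded} if there are more than $\tau r/4$ huge boxes within distance $r$ of it. Let $U$ be the set of the boxes within distance $r+2$ of a crowded box.

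There are at most $\Sigma(r)/r^{d-1}$ huge boxes, and each box of $U$ has more than $\tau r/4$ of them within distance $4r$. By double counting,
$$|U|\leq\frac{4}{\tau r}\,(9r)^d\,\frac{\Sigma(r)}{r^{d-1}}=C\,\Sigma(r)\,.$$
Let $w_1=(2+C_1+c_1)/r$ on the edges with an endpoint in a moderate box, and $w_1=0$ elsewhere. Let $w_2=2/r$ on the thin edges with an endpoint in a box of $U$, and $w_2=0$ elsewhere. With $w_0$ given by Lemma \ref{cell}, the function $w=w_0+w_1+w_2$ satisfies
$$\sum_et(e)w(e)\leq(\phi_A+2\ep)N+C\,\Sigma(r)/r\,.$$
By Lemma \ref{dual}, it remains to check that $w(\gamma)\geq1$ for every infinite self-avoiding path $\gamma$ starting in $A_n$.

Given a vertex $x_0$ of $\gamma$, we define vertices $x_1,x_2,\dots$ along $\gamma$. If $x_j$ is in a good box, $x_{j+1}$ is the end of the step of $\gamma$ that starts at $x_j$. If $x_j$ is in a bad box, $x_{j+1}$ is the vertex that follows the last visit of $\gamma$ to this box, and the edge of $\gamma$ arriving at $x_{j+1}$ is called the exit edge of the box. In both cases $\|x_{j+1}-x_j\|_\infty\leq L$. These steps and exit edges have no edge in common, and a bad box contains at most one $x_j$. For any $m\geq1$, the boxes containing $x_0,\dots,x_{m-1}$ form an animal $\cW$.

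\medskip
\noindent\emph{Case 1: $\gamma$ visits a crowded box.} Let $x_0$ be the vertex that follows the last visit of $\gamma$ to a crowded box, and let $B$ be the box of $x_0$. Let $m$ be the first index such that the box of $x_m$ is at distance larger than $r$ from $B$. Then $|\cW|\geq r+1$. Since $B$ is not crowded, $\cW$ contains at most $\tau r/4$ huge boxes. Since $B$ is adjacent to a crowded box, it is within distance $r+1$ of $\Gamma_*$. By \eqref{sparse}, the number of obstacles in $\cW$ is at most
$$\frac{\tau r}{4}+\frac{4C_0}{M}|\cW|\leq\frac{|\cW|}{2}\,.$$
So at least $r/2$ boxes of $\cW$ are good or moderate. Each good one is the origin of a step, which stays in the boxes of $U$ and contains a thin edge. Each moderate one provides an exit edge. All these edges have weight at least $2/r$, whence $w(\gamma)\geq1$.

\medskip
\noindent\emph{Case 2: $\gamma$ visits no crowded box.} Let $x_0\in A_n$ be the starting point of $\gamma$, and let $m$ be the first index such that $x_m\notin[-Rn,Rn]^d$. For $n$ large, we have $|\cW|\geq n/(2L)\geq r/2$, and $\cW$ is within distance $3R|\cW|$ of $B_0$. By \eqref{sparse}, at most $\tau|\cW|/2$ bad boxes of $\cW$ lie outside $\Gamma_*$.

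To count the huge boxes of $\cW$, we take a maximal family of boxes of $\cW$ at mutual distances larger than $r$. If it has at least two elements, the balls of radius $r/2$ around them are disjoint, and by connectedness each ball contains at least $r/2$ boxes of $\cW$. So in all cases the family has at most $2|\cW|/r$ elements. These elements are not crowded and the balls of radius $r$ around them cover $\cW$. Hence $\cW$ contains at most $\tau|\cW|/2$ huge boxes, and at most $\tau|\cW|$ obstacles.

The increments $u(x_j/n)-u(x_{j+1}/n)$, $0\leq j<m$, add up to $1$. If $x_j$ is in a bad box, the increment is at most $C_1L/n$. If $x_j$ is in a good box and $n$ is large, then Lemma \ref{cell} (c) and Taylor's formula show that the $w_0$-weight of the step exceeds the increment by at least $c_1L/(2n)$. Moreover, the exit edge of a moderate box has $w_1$-weight at least $(C_1+c_1)L/n$. Therefore
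$$w(\gamma)\geq1+\frac Ln\Big(\frac{c_1}{2}(1-\tau)-C_1\tau\Big)|\cW|\geq1\,.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{ULD} (i)}
Suppose that $n$ is large and $\phi_n\geq\lambda N$. By Proposition \ref{scale}, we have $\Sigma(r)\geq crN$ for all integers $1\leq r\leq n/L$. As $\Sigma$ is non-decreasing, the same holds for all real $r\in[1,n]$ with a smaller $c$. In other words,
\begin{equation}\label{allscales}
\forall y\in[1,+\infty]\qquad\sum_{i\in D}\min(T_i,y)\geq cN\min\big(y^{1/(d-1)},n\big)\,.
\end{equation}
Taking $y=1$ gives $|D|\geq cN$. Let $\sigma$ be the measure on $]1,+\infty]$ such that $\sigma(]y,+\infty])=\psi'(y)$ for $y\geq1$. By Fubini's theorem and the concavity of $\psi$,
$$\int\min(T,y)\,d\sigma(y)=\int_0^T\psi'(\max(s,1))\,ds\leq\psi(T)\,,\qquad\int\min\big(y^{1/(d-1)},n\big)\,d\sigma(y)\geq\int_1^n\psi'(r^{d-1})\,dr\,.$$
We integrate \eqref{allscales} with respect to $\sigma$ and we use \eqref{massZ}:
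$$2W+2C_0\geq M|D|+\vartheta\sum_{i\in D}\psi(T_i)\geq c\,s_n(\psi)\,.$$
The result follows from \eqref{tailW}.\qed

\section{Lower large deviations}\label{sLLD}

We prove a version of Theorem \ref{LLD} with an additional sink, which we shall need in section \ref{sRate}.

\begin{prop}\label{low}
Let $K>0$. Let $O$ and $O'$ be disjoint bounded open sets, and let $P\subset O$ and $P'\subset O'$ be compact. For every $\lambda<\Phi_K(P,P')$, with probability at least $1-Ce^{-cN}$, every finite set $S$ that contains $O_n$ and does not meet $O'_n$ satisfies $V_K(\pe S)>\lambda N$.
\end{prop}

\begin{proof}
Let $2\ep=\Phi_K(P,P')-\lambda$. Let $Q$ be a closed cube centered at $0$ that contains $O\cup O'$. We work on the event of Theorem \ref{DZ}. The isoperimetric inequality gives $|S^*|\leq Cn^d$. Let $S$ be as in the statement. By submodularity,
$$V_K(\pe(S\cap S^*))+V_K(\pe(S\cup S^*))\leq V_K(\pe S)+V_K(\pe S^*)\,.$$
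Since $S^*$ is a minimizer and $S\cup S^*\supset Q_n$, we deduce that $V_K(\pe(S\cap S^*))\leq V_K(\pe S)$. Let $R$ be an integer such that $Q\subset[-R,R]^d$. For some integer $j\in[Rn,2Rn]$, the set $S^*$ has at most $CN/R$ vertices $x$ with $\|x\|_\infty=j$. If $R$ is large enough, the set $S'=S\cap S^*\cap[-j,j]^d$ satisfies
$$V_K(\pe S')\leq V_K(\pe S)+\ep N\,.$$
It contains $O_n$ and does not meet $O'_n$.

Let $\widetilde P\subset O$ and $\widetilde P'\subset O'$ be compact neighbourhoods of $P$ and $P'$ with smooth boundaries. We remove them from the open Euclidean ball of radius $3dR$ centered at $0$. What remains has finitely many connected components $\Omega_l$, which have smooth boundaries and disjoint closures. Let $\Gamma_l^1=\partial\Omega_l\cap\widetilde P$ and $\Gamma_l^2=\partial\Omega_l\setminus\widetilde P$. If one of these two sets is empty, the formula defining $\phi_{\Omega_l}$ gives $0$.

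For any choice of sets $F_l\subset\Omega_l$, the surfaces that appear in the definitions of the constants $\phi_{\Omega_l}$ form, up to a negligible set, the reduced boundary of $\widetilde P\cup\bigcup_lF_l$. This set is admissible for $\Phi_K(P,P')$. Thus $\sum_l\phi_{\Omega_l}\geq\Phi_K(P,P')$. For $n$ large, Theorem \ref{CT} applies to $S'$ in each component where $\phi_{\Omega_l}>0$, and different components involve disjoint sets of edges. So $V_K(\pe S')>(\lambda+\ep)N$ outside an event of probability at most $Ce^{-cN}$, which does not depend on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLD}]
By Lemma \ref{approx} (ii) and \eqref{dini}, there are $K$ and a compact set $P\subset\intr A$ such that $\Phi_K(P)>\lambda$. We apply Proposition \ref{low} with $O=\intr A$ and $O'=\emptyset$, and we use the inequality $V\geq V_K$.
\end{proof}

The speed is optimal for the usual reason. Let $a$ be the minimum of the support of $G$, and let $\phi_A^1$ be the constant associated with capacities equal to $1$. By Theorem \ref{ULD} (i) for these capacities, there is for $n$ large a deterministic cutset with at most $(\phi_A^1+\ep)N$ edges. Requiring all of them to have capacity at most $a+\ep$ shows that $\Prb(\phi_n\leq\lambda N)\geq e^{-CN}$ for every $\lambda>a\phi_A^1$.

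\section{Optimality of the upper bounds}\label{sOpt}

We create a large flow by raising the capacities of a deterministic set of edges.

\begin{lem}\label{force}
Let $g\geq0$ be a deterministic finitely supported function on the edges. Suppose that, with probability at least $1/2$, every finite set $S\supset A_n$ satisfies $V_K(\pe S)+g(\pe S)\geq\lambda N$. Then
$$\Prb(\phi_n\geq\lambda N)\geq\frac12\exp\Big(-\sum_{e:\,g(e)>0}\Lambda(K+g(e))\Big)\,.$$
\end{lem}
\begin{proof}
If $t(e)\geq K+g(e)$ on the support of $g$, then $V\geq V_K+g$. This event and the event in the statement are increasing, so we conclude with the Harris inequality.
\end{proof}

\subsection{Trees}

\begin{lem}\label{tree}
Let $\mathsf Q$ be the set of the vertices in a cube of side at most $m\geq2$, and let $z\in\mathsf Q$. Let $F$ be the set of the vertices of $\mathsf Q$ that have a neighbour outside $\mathsf Q$. There is an integer valued function $g\geq0$, supported by at most $Cm^{d-1}$ edges, such that:
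\begin{enumerate}
\item[(a)] for every $S\subset\sZ^d$, $g(\pe S)$ is at least the number of $x\in F$ such that exactly one of $x$ and $z$ is in $S$;
\item[(b)] for every gauge $\psi$, we have $\sum_e\psi(g(e))\leq C_\psi\,s_m(\psi)$.
\end{enumerate}
The constant $C$ depends only on $d$, and $C_\psi$ only on $d$ and $\psi$.
\end{lem}

\begin{proof}
We may assume that $m$ is an integer. If $d=2$, we take $g=|F|$ on the edges with both endpoints in $F$ and on a shortest path from $z$ to $F$. Then (a) holds, and (b) follows from $s_m(\psi)=m(1+\psi(m)-\psi(1))$.

Let $d\geq3$. We may assume that $\mathsf Q\subset[0,2^j[^d$ with $m<2^j\leq2m$. For $x\in F$ and $0\leq k\leq j$, let $x^k=2^k\lfloor2^{-k}x\rfloor$, coordinate by coordinate, and let $x^{j+1}=z$. We join $x^k$ to $x^{k+1}$ by a shortest path that depends only on $k$ and $x^k$. This gives a walk from $x$ to $z$. Let $g(e)$ be the total number of passages of these walks through $e$. Then (a) holds.

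At level $k$, there are at most $2d\,2^{(j-k)(d-1)}$ distinct paths. Each has at most $d2^k$ edges and is used by at most $2d\,2^{k(d-1)}$ walks. Summing over $k$ gives the bound on the support. As $\psi$ is subadditive,
$$\sum_e\psi(g(e))\leq Cm^{d-1}\sum_{k=0}^j2^{-k(d-2)}\psi(2^{k(d-1)})\,.$$
We write $\psi(2^{k(d-1)})=\psi(1)+(d-1)\int_1^{2^k}r^{d-2}\psi'(r^{d-1})\,dr$ and we exchange the sum and the integral. The last sum is then at most $2\psi(1)+2(d-1)\int_1^{2m}\psi'(r^{d-1})\,dr$. Since $\psi'$ is non-increasing, (b) follows.
\end{proof}

Such a tree makes the cube behave like a single vertex. Let $S'=S\cup\mathsf Q$ if $z\in S$, and $S'=S\setminus\mathsf Q$ otherwise. Every edge of $\pe S'\setminus\pe S$ has an endpoint in $F$ that has changed side. By (a),
\begin{equation}\label{reservoir}
V_K(\pe S')\leq V_K(\pe S)+2dK\,g(\pe S)\,.
\end{equation}
The same argument applies to several disjoint cubes at once, $g$ being the sum of their trees.

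\subsection{Proof of Theorem \ref{ULD} (ii) and (iii)}
Let $\lambda>0$. We use the truncation $K=1$. By Proposition \ref{low} and the homogeneity of $\Phi_1$, there is a closed cube $Q$, containing $A$ in its interior, such that with probability tending to $1$ every finite set $S\supset Q_n$ satisfies $V_1(\pe S)\geq\lambda N$. Let $g$ be the tree of $Q_n$, with $z\in A_n$. By \eqref{reservoir}, on the same event,
\begin{equation}\label{boost}
V_1(\pe S)+2d\,g(\pe S)\geq\lambda N\qquad\text{for every finite set }S\supset A_n\,.
\end{equation}
Under the assumption of (ii), $\Lambda(1+2d\,g(e))\leq C\psi(g(e))$ whenever $g(e)\geq1$. Lemmas \ref{force} and \ref{tree} give (ii).

If $G$ has an exponential moment, then (i) with a linear gauge gives the speed $n^d$. Suppose now that $G$ has unbounded support. We replace the tree by a grid of mesh $\ell$, where $\ell$ is a fixed integer. Let $x_*\in\intr A$, and let $\delta>0$ be such that $x_*+\delta(Q-x_*)\subset\intr A$. Let $F$ be as in Lemma \ref{tree} for $Q_n$.

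For $x\in F$, we consider the segment from $nx_*+\delta(x-nx_*)$ to $x$. For $n$ large, there is a self-avoiding path from $A_n$ to $x$ that stays within distance $C\ell$ of this segment and that, except for its last $d\ell$ edges, follows the lines parallel to the axes through $\ell\sZ^d$. Let $g(e)$ be the number of these paths that use $e$. If two of the segments come within distance $C\ell$ of the same edge, then their endpoints in $F$ are within distance $C'\ell$ of each other. So $g\leq C_2\ell^{d-1}$, where $C_2$ does not depend on $\ell$. The support of $g$ has at most $Cn^d\ell^{1-d}+o(n^d)$ edges.

For $S\supset A_n$, we have $g(\pe S)\geq|F\setminus S|$, so \eqref{boost} holds again. By Lemma \ref{force},
$$\liminf_{n\to\infty}n^{-d}\log p_n\geq-C\ell^{1-d}\Lambda(1+2dC_2\ell^{d-1})\,.$$
Given a large $y$, we take the largest $\ell$ such that $1+2dC_2\ell^{d-1}\leq y$. The right-hand side is then at least $-C\Lambda(y)/y$, which is finite. If $G$ has no exponential moment, its support is unbounded and $\liminf_{y\to\infty}\Lambda(y)/y=0$, so $n^{-d}\log p_n\to0$. This proves (iii).\qed

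\subsection{Proof of Theorem \ref{main} (ii)}\label{sCrit}
Let $z\in A_n$. If $G(\{+\infty\})>p_c$, then $z$ belongs to an infinite cluster of edges of infinite capacity with a fixed positive probability, and in this case $\phi_n=+\infty$.

Suppose that $G(\{+\infty\})=p_c$. Let $\mathcal C_m$ be the event that $z$ is joined to distance $m$ by edges of infinite capacity. At $p_c$, the expected number of vertices at distance $m$ that are connected to $z$ is at least $1$ (see \cite{Grimmett}). Hence $\Prb(\mathcal C_m)\geq cm^{1-d}$.

We use a sprinkling argument, as in \cite{ACCFR}. We choose $a>0$ such that $G([a,+\infty])>p_c$. We declare open the edges of infinite capacity, and we open each edge with $a\leq t(e)<\infty$ independently with probability $1/2$. This percolation is supercritical. If $\phi_n<\lambda N$, then some cutset around $z$ has no edge of infinite capacity and at most $\lambda N/a$ edges of capacity at least $a$. Given the capacities, it is closed with probability at least $2^{-\lambda N/a}$. If this happens and $\mathcal C_m$ occurs, the open cluster of $z$ is finite and reaches distance $m$. By Theorems 8.18 and 8.21 in \cite{Grimmett}, the latter event has probability at most $Ce^{-cm}$. Therefore
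$$\Prb(\phi_n\geq\lambda N)\geq cm^{1-d}-C\,2^{\lambda N/a}e^{-cm}\,.$$
We conclude by taking for $m$ a large multiple of $N$.\qed

\section{Identification of the rate function}\label{sRate}

In this section we prove Theorem \ref{rate}. For the gauge $\psi(x)=x^\alpha$, the speed $s_m(\psi)$ is of order $m^\beta$. We fix $x_*\in\intr A$ and we set $A^s=x_*+s(A-x_*)$. If we dilate a network by the factor $s$ around $x_*$ and multiply the $\theta_{ij}$ by $s^{d-1}$, we obtain a network $\cN^s$ such that
\begin{equation}\label{scaling}
\Phi_{\cN^s}(A^s)=s^{d-1}\Phi_\cN(A)\,,\qquad\cost(\cN^s)=s^\beta\cost(\cN)\,,\qquad\size(\cN^s)=s^\beta\size(\cN)\,.
\end{equation}
We shall prove that
$$-J(\lambda)\leq\liminf_{n\to\infty}n^{-\beta}\log p_n\leq\limsup_{n\to\infty}n^{-\beta}\log p_n\leq-J(\lambda)\,.$$
The inequalities $0<J(\lambda)<\infty$ then follow from Theorem \ref{ULD} (i) and (ii).

\subsection{The lower bound}
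We may assume that $J(\lambda)<\infty$. Let $\ep>0$ be small. Below, $C$ and $C_3$ do not depend on $\ep$. We choose $K\geq1$ as in \eqref{dini} and we set $P=A^{1-\ep}$, a compact subset of $\intr A$. By \eqref{scaling}, there are networks $\cN$ of arbitrarily small size with $\cost(\cN)\leq J(\lambda)+\ep$ and $\Phi_\cN(P)\geq\lambda-C\ep$. We take the size so small that $K^\alpha\size(\cN)\leq\ep$ and that every reservoir meeting $P$ lies in $\intr A$. Let $I_0$ be the set of the indices of the reservoirs meeting $P$.

We enlarge the reservoirs slightly into disjoint closed cubes $Q'_i$ of sides at most $2r_i$, with $Q_i\subset\intr Q'_i$. We do so in such a way that $Q'_i\subset A$ for $i\in I_0$ and $Q'_i\cap P=\emptyset$ for $i\notin I_0$. Let $O\subset A$ be an open neighbourhood of $P$ that is disjoint from the cubes $Q'_i$, $i\notin I_0$.

Let $z_i$ be a vertex closest to $nx_i$. Let $g_1$ be the sum of the following functions: for each $i$, $2dK$ times the tree of $(Q'_i)_n$ rooted at $z_i$; for each $i<j$, $\theta_{ij}N$ times the indicator function of a shortest path from $z_i$ to $z_j$. By subadditivity and Lemma \ref{tree}, for $n$ large,
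$$\sum_eg_1(e)^\alpha\leq(J(\lambda)+C\ep)\,n^\beta\,.$$
Let $S\supset A_n$ be finite and let $I=\{i:z_i\in S\}$, so that $I\supset I_0$. We obtain $S'$ from $S$ by adding the cubes $(Q'_i)_n$, $i\in I$, and removing the others. Then $S'\supset O_n$, and by \eqref{reservoir},
$$V_K(\pe S)+g_1(\pe S)\geq V_K(\pe S')+N\sum_{i\in I,\,j\notin I}\theta_{ij}\,.$$
We apply Proposition \ref{low} to the pair $(P\cup Q_I,Q_{I^c})$, for each of the finitely many sets $I\supset I_0$. With probability tending to $1$, the right-hand side is at least $((1-\ep)\Phi_\cN(P)-\ep)N\geq(\lambda-C_3\ep)N$ for all $S$.

It remains to recover the missing flow. By \eqref{boost} with $\lambda+1$ in place of $\lambda$, there is a function $g_2$ with $\sum_eg_2(e)^\alpha\leq Cn^\beta$ such that, with probability tending to $1$, $(V_1+g_2)(\pe S)\geq(\lambda+1)N$ for all finite $S\supset A_n$. Let $\tau=C_3\ep$ and $g=g_1+\tau g_2$. When both events occur,
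$$(V_K+g)(\pe S)\geq(1-\tau)(\lambda-\tau)N+\tau(\lambda+1)N\geq\lambda N\,.$$
The support of $g$ has $O(N)=o(n^\beta)$ edges, and $\Lambda(K+x)-(1+\ep)x^\alpha$ is bounded from above. Lemma \ref{force} gives
$$\liminf_{n\to\infty}n^{-\beta}\log p_n\geq-(1+\ep)\big(J(\lambda)+C\ep^\alpha\big)\,,$$
and we let $\ep$ go to $0$.

\subsection{The upper bound}
Let $a>a'>0$ be such that $\limsup n^{-\beta}\log p_n>-a'$. We must show that $J(\lambda)\leq a$. Let $\delta\in\,]0,1[$. From a single configuration in which the flow is large, we shall build a network $\cN$ such that
\begin{equation}\label{goal}
\cost(\cN)\leq a+C\delta\,,\qquad\size(\cN)\leq C\delta\,,\qquad\Phi_\cN(A^{1+\delta})\geq\lambda-C\delta\,.
\end{equation}
By \eqref{scaling}, this is enough. From now on, $C$ depends only on $d$, $G$, $A$, $\lambda$ and $a$.

We fix $R\geq1/\delta$ such that $A\subset[-R,R]^d$. We then fix a large $M$ and a large integer $k$, which are specified in step 2. Finally, we fix a small $r_0\leq1/10$ such that the $2r_0$-neighbourhood of $A$ lies in $A^{1+\delta}$. The possible \emph{scales} are $r_0M^{-3j}$, $1\leq j\leq k$, and $r_*$ is the smallest one. All these parameters are deterministic and are chosen before $n$.

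\medskip
\noindent\textbf{Step 1: choice of a configuration.}
Let $\Xi$ be the set of the vector fields that vanish outside $[-2R,2R]^d$ and have Lipschitz constant at most $r_*^{-3}$. It is compact for the uniform norm. Let $\Xi_0$ be a finite $\delta R^{-d}$-net of $\Xi$. To each $\xi\in\Xi_0$ we apply Lemma \ref{cell}, with $2R$ and $\delta$ in place of $R$ and $\ep$, and with $\eta$ small. The size $L$ and the bad boxes depend on $\xi$.

Let $y=n^{(d-\beta)/2}$, and let $D$ now denote the set of the edges in $[-5Rn,5Rn]^d$ with $t(e)>y$. We identify an edge with its midpoint, and we consider the three following events.
\begin{enumerate}
\item[(E1)] $\sum_{e\in D}t(e)^\alpha\leq an^\beta$.
\item[(E2)] For each scale $r$ and each cube $Q$ of the grid $r\sZ^d$ meeting $[-5R,5R]^d$, we have $\sum_{e\in nQ}\min(t(e),y)\leq Cr^dn^d$.
\item[(E3)] For each $\xi\in\Xi_0$, we have $\sup|\xi|\,\sum_B\sum_e\min(t(e),y)\leq\delta n^d$, where $B$ ranges over the bad boxes meeting $[-4Rn,4Rn]^d$ and $e$ over the edges within distance $L$ of $B$.
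\end{enumerate}
As $\Lambda(x)\sim x^\alpha$ and $y$ is a power of $n$, the expectation of $\exp(\frac{a'}{a}\sum_{e\in D}t(e)^\alpha)$ tends to $1$. So (E1) fails with probability at most $2\exp(-a'n^\beta)$.

By the Cauchy--Schwarz inequality, the double sum in (E3) has mean at most $CR^d\sqrt\eta\,n^d$, and $\eta$ is as small as we wish. Each sum in (E2) or (E3) splits into a bounded number of sums of independent non-negative variables that are $O(y)$. By Chernoff's bound, these two events fail with probability $\exp(-\Omega(n^d/y))$, and $n^d/y$ is much larger than $n^\beta$. Consequently, for arbitrarily large $n$, there is a configuration in which (E1), (E2), (E3) hold and $\phi_n\geq\lambda N$. We fix such a configuration.

The max-flow min-cut theorem in a finite graph provides self-avoiding paths $\gamma$, starting in $A_n$ and stopped when they leave $[-4Rn,4Rn]^d$, and weights $\pi(\gamma)\geq0$, such that
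$$\sum_\gamma\pi(\gamma)=\lambda\,,\qquad f(e):=\sum_{\gamma\ni e}\pi(\gamma)\leq\frac{t(e)}{N}\,.$$
We define two measures on $\sR^d$. The measure $\mu$ puts the mass $f(e)/n$ at $e/n$ for each $e\in D$, and $\mu'$ does the same for each $e\notin D$. By (E1), (E2) and the bound $f\leq\lambda$, for each scale $r$ and each cube $Q$ of side $r$,
\begin{equation}\label{masses}
\frac1n\sum_{e\in D}f(e)^\alpha\leq a\,,\qquad\mu(\sR^d)\leq a\lambda^{1-\alpha}\,,\qquad\mu'(Q)\leq Cr^d\,.
\end{equation}
We claim that the flow outside $D$ obeys the homogenized capacity constraint: for $n$ large,
\begin{equation}\label{medium}
\forall\xi\in\Xi\qquad\sum_\gamma\pi(\gamma)\sum_{(x,x')\in\gamma\setminus D}\xi(x/n)\cdot\frac{x'-x}{n}\leq\int\nu(\xi)+C\delta\,,
\end{equation}
where the edges $(x,x')$ are oriented along $\gamma$.

As $\mu'(\sR^d)\leq CR^d$, it suffices to consider $\xi\in\Xi_0$. We cut each path into consecutive steps; the remaining final piece lies where $\xi$ vanishes. Consider a step that starts in a good box and avoids $D$. It has at most $(2L+1)^d$ edges and $\xi$ is Lipschitz. So, by Lemma \ref{cell} (c), its contribution to the inner sum is at most its $w_0$-weight when $n$ is large. These steps contribute in total at most $\sum_ef(e)w_0(e)\leq\int\nu(\xi)+\delta$.

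The edges of the other steps lie within distance $L$ of a bad box or within distance $2L$ of $D$. Those of the first kind contribute at most $\delta$ by (E3). Those of the second kind contribute $O(|D|\,y\,n^{-d})=o(1)$, because $|D|\leq an^\beta$. This proves \eqref{medium}.

\medskip
\noindent\textbf{Step 2: choice of the scale.}
The $k$ intervals $[r^{d-1}/M,Mr^{d-1}]$ are disjoint. We choose a scale $r$ for which the edges of $D$ with $f(e)$ in this interval contribute at most $a/k$ to $\frac1n\sum_{e\in D}f(e)^\alpha$. We call these edges \emph{intermediate}. The \emph{cells} are the half-open cubes of the grid $r\sZ^d$. A cell $Q$ is \emph{active} if it meets $[-3R,3R]^d$ and $\mu(Q)>\delta r^d$. Let $m$ be the number of active cells and let $\cA$ be their union. An active cell is of at least one of three types.

$\bullet$ The edges with $f(e)<r^{d-1}/M$ carry a mass at least $\delta r^d/2$ of $\mu(Q)$. They then contribute at least $\delta M^{1-\alpha}r^\beta/2$ to $\frac1n\sum_{e\in D}f(e)^\alpha$.

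$\bullet$ The intermediate edges carry a mass at least $\delta r^d/2$ of $\mu(Q)$. They then contribute at least $\delta M^{\alpha-1}r^\beta/2$.

$\bullet$ The set $nQ$ contains an edge with $f(e)>Mr^{d-1}$. Between $nQ^{(2)}$ and $nQ^{(4)}$, there are at least $rn/2$ disjoint edge boundaries of nested discrete cubes. Every path through $e$ crosses all of them, so each has total $f$-weight at least $Mr^{d-1}$. Since $\mu'(Q^{(4)})\leq Cr^d$, on at least half of them the edges outside $D$ have weight at most $Cr^{d-1}$, which is less than $Mr^{d-1}/2$ for $M$ large. By subadditivity, the edges of $D$ in $nQ^{(4)}$ contribute at least $(r/4)(Mr^{d-1}/2)^\alpha\geq M^\alpha r^\beta/8$.

The cubes $Q^{(4)}$ have bounded overlap. By \eqref{masses},
\begin{equation}\label{few}
m\,r^\beta\leq C\Big(\frac{M^{\alpha-1}}{\delta}+\frac{M^{1-\alpha}}{\delta k}+M^{-\alpha}\Big)\leq\delta\,,
\end{equation}
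provided that $M$, and then $k$, have been chosen large enough.

\medskip
\noindent\textbf{Step 3: the network.}
For $z\in[0,r[^d$, we consider the translates of the cells by $z$. We keep those within distance $10r$ of $\cA$ and we call them \emph{tiles}. There are at most $Cm$ tiles. In each tile we put a concentric closed reservoir of side $(1-\kappa)r$, where $\kappa\in\,]0,1[$ is such that $\kappa mr^{d-1}\leq\delta$. If the tiles $i$ and $j$ share a face, let $E_{ij}$ be the set of the edges $\{x,x'\}$ with $x/n$ in one of them and $x'/n$ in the other, and let
$$\theta_{ij}=f(E_{ij})+C_4r^{d-1}\,.$$
The constant $C_4$ is chosen in step 4, and depends on the same parameters as $C$. All the other $\theta_{ij}$ are zero. By \eqref{few}, this network $\cN$ has size at most $C\delta$.

By subadditivity and the inequality $h^\alpha\leq r^{\alpha(d-1)}+h\,r^{(\alpha-1)(d-1)}$, valid for all $h\geq0$,
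$$\cost(\cN)\leq r\sum_{i<j}\ \sum_{e\in E_{ij}\cap D}f(e)^\alpha+Cmr^\beta+r^{\beta-(d-1)}\sum_{i<j}f(E_{ij}\setminus D)\,.$$
We average over $z$, in the manner of the deformation theorem of Federer and Fleming. A given edge joins two different cubes of the translated grid with probability $1/(rn)$. By \eqref{masses}, the first term has mean at most $a$. The last sum has mean at most $1/r$ times the $\mu'$-measure of the $12r$-neighbourhood of $\cA$, hence at most $Cmr^{d-1}$. So we can fix $z$ such that $\cost(\cN)\leq a+C\delta$.

\medskip
\noindent\textbf{Step 4: the flow of the network.}
Let $I$ be a set of tiles, and let $E$ be a bounded set such that $A^{1+\delta}\cup Q_I\subset\intr E$ and $Q_{I^c}\cap\overline E=\emptyset$. We have to show that
\begin{equation}\label{cutineq}
\lambda\leq\cI(E)+\sum_{i\in I,\,j\notin I}\theta_{ij}+C\delta\,.
\end{equation}
We may assume that $\cI(E)\leq\lambda$. Then $\cP(E)\leq C$, and $|E|\leq C$ by the isoperimetric inequality.

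Let $u=\ind_E*\varrho_r$, where $\varrho_r=r^{-d}\varrho(\cdot/r)$ and $\varrho$ is a fixed smooth probability density supported in $[-1/2,1/2]^d$. For every cell $Q$,
\begin{equation}\label{local}
\sup_{Q^{(2)}}|\nabla u|\leq Cr^{-d}\,\cP(E,\intr Q^{(4)})\,,\qquad\sup_{Q^{(2)}}u\leq Cr^{-d}\,|E\cap Q^{(4)}|\,.
\end{equation}
Let $v$ be the indicator function of the union of the tiles in $I$. Let $\chi$ be a $(1/r)$-Lipschitz function with values in $[0,1]$, equal to $1$ within distance $2r$ of $\cA$ and to $0$ beyond distance $3r$. Let $\zeta$ be a $(1/R)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $[-R,R]^d$ and to $0$ outside $[-2R,2R]^d$. We set
$$\widetilde u=\chi v+(1-\chi)u\,.$$
A tile that meets $A$ is included in $A^{1+\delta}$, so it belongs to $I$. Also $u=1$ on $A$. Thus $\zeta\widetilde u$, evaluated at $x/n$, is equal to $1$ at the beginning of each path $\gamma$ and to $0$ at its end.

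For an oriented edge $(x,x')$, we write $\Delta h=h(x/n)-h(x'/n)$. We have
$$\Delta(\zeta\widetilde u)=(\zeta\chi)(x/n)\,\Delta v+\big(\zeta(1-\chi)\big)(x/n)\,\Delta u+\zeta(x/n)\,(v-u)(x'/n)\,\Delta\chi+\widetilde u(x'/n)\,\Delta\zeta\,.$$
We sum this identity along the paths, with the weights $\pi$. We obtain $\lambda=X_1+X_2+X_3+X_4$, where $X_1,\dots,X_4$ correspond to the four terms in this order.

$\bullet$ Only the edges between a tile in $I$ and a tile outside $I$ contribute to $X_1$. Let $m_I$ be the number of such pairs of tiles that share a face. Then
$$X_1\leq\sum_{i\in I,\,j\notin I}\theta_{ij}-C_4r^{d-1}m_I\,.$$

$\bullet$ The field $\xi=-\zeta(1-\chi)\nabla u$ has Lipschitz constant at most $Cr^{-2}$, so it belongs to $\Xi$ when $r_0$ is small. By Taylor's formula, \eqref{medium} and \eqref{jensen}, the edges outside $D$ contribute at most $\cI(E)+C\delta+o(1)$ to $X_2$, uniformly in $E$. The edges of $D$ that contribute lie in cells $Q$ with $\mu(Q)\leq\delta r^d$. By \eqref{local}, their contribution is at most $C\delta\,\cP(E)$. So, for $n$ large,
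$$X_2\leq\cI(E)+C\delta\,.$$

$\bullet$ The edges that contribute to $X_3$ lie in at most $Cm$ cells $Q$. These cells satisfy $\mu(Q)\leq\delta r^d$, and $Q^{(4)}$ is covered by tiles. By \eqref{masses}, such a cell contributes at most $Cr^{d-1}\sup_{Q^{(2)}}|v-u|$. Suppose that the tiles meeting $Q^{(4)}$ are all in $I$ or all outside $I$. Since $\ind_E=v$ on the reservoirs, the supremum is then at most $C\kappa$. Otherwise, the supremum is at most $1$, and $Q^{(4)}$ meets two tiles that form one of the $m_I$ pairs. Hence
$$X_3\leq Cr^{d-1}m_I+C\kappa mr^{d-1}\leq C_4r^{d-1}m_I+C\delta\,.$$
The constant in the first inequality does not depend on the pipes, and we take it as $C_4$.

$\bullet$ Finally, $\widetilde u\leq u+\chi$. By \eqref{masses}, \eqref{local} and \eqref{few},
$$X_4\leq\frac1R\Big(\mu(\sR^d)+C\sum_Qr^d\sup_{Q^{(2)}}(u+\chi)\Big)\leq\frac CR\big(1+|E|+mr^d\big)\leq C\delta\,.$$

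Adding these four bounds gives \eqref{cutineq}. This proves \eqref{goal} and completes the proof of Theorem \ref{rate}.\qed

\end{document}
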